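\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\widetilde}
\newcommand{\Ut}{\wt{\UU}^{sns}_{1,n}}
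\newcommand{\Mb}{\overline{\MM}}

\title{Genus one curves from $A_\infty$-structures via Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lekili and Polishchuk that identifies Smyth's compactification $\Mb_{1,n}(n-1)$ with a moduli space of minimal $A_\infty$-structures. From an $A_\infty$-structure we read off the ring of functions on the punctured curve, embedded in Laurent series, and we show that this ring determines the structure. The argument works over any commutative ring and uses no Hochschild cohomology or deformation theory.
\end{abstract}

\maketitle

\centerline{\sc Introduction}
\medskip

A projective curve $C$ with smooth marked points $p_1,\ldots,p_n$ gives rise to an $A_\infty$-algebra, namely $\Ext^*(G,G)$ with its higher products, where
$$G=\OO_C\oplus\OO_{p_1}\oplus\ldots\oplus\OO_{p_n}.$$
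Suppose that $C$ has arithmetic genus $1$, that $h^0(\OO_C(p_i))=1$ for all $i$, and that $D=p_1+\ldots+p_n$ is ample. Then the associative algebra $\Ext^*(G,G)$ is a fixed algebra $E_{1,n}$, and all information about the curve lies in the higher products. Lekili and Polishchuk \cite{LP} proved that every system of higher products on $E_{1,n}$ comes from exactly one such curve, and they identified the resulting moduli space. Our purpose is to give a simpler proof of their two theorems.

Let $\UU^{sns}_{1,n}$ be the stack of the above curves, and let $\Ut$ be the $\G_m$-torsor over it associated with the Hodge bundle $\lambda$. Let $C_{1,n}$ be the elliptic $n$-fold curve. Let $\Mb^\infty_{1,n}$ be the integral form, introduced in \cite{LP}, of Smyth's stack $\Mb_{1,n}(n-1)$ \cite{Sm}. The definitions are recalled in Sections \ref{alg-sec} and \ref{smyth-sec}.

\medskip\noindent
{\bf Theorem A} [=Thm.\ \ref{affine-thm}+Thm.\ \ref{smyth-thm}]. {\it Take as the base ring $\Z$ if $n\ge3$, $\Z[1/2]$ if $n=2$, and $\Z[1/6]$ if $n=1$. Then $\Ut$ is an affine scheme of finite type, given by explicit equations, and
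$$(\Ut\setminus\{C_{1,n}\})/\G_m\simeq\Mb^\infty_{1,n}.$$}

Write $\MM_\infty(R)$ for the set of gauge equivalence classes of minimal $A_\infty$-structures on $E_{1,n}\otimes R$.

\medskip\noindent
{\bf Theorem B} [=Thm.\ \ref{ainf-thm}]. {\it For every $n\ge1$ and every commutative ring $R$, passing to $\Ext^*(G,G)$ gives a bijection from the isomorphism classes in $\Ut(R)$ to $\MM_\infty(R)$. It is natural in $R$ and $\G_m$-equivariant. In particular, over the base ring of Theorem A, and so over any field to which that ring maps, $\MM_\infty$ is represented by the affine scheme $\Ut$.}
\medskip

In \cite{LP} Theorem B is proved over a field, following \cite{P1}. One shows that $\MM_\infty$ is representable, compares the Hochschild cohomology of $C_{1,n}$ with its cotangent complex, matches two deformation functors at this point, and globalizes by means of the $\G_m$-action. The same strategy is used over rings in \cite{P2}. For the case $n=1$ see \cite{LPer}, and for an application over $\Z$ see \cite{LP2}.

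We construct the inverse map instead. On a curve there are resolutions
$$0\to\OO_{p_i}\to T_i\xrightarrow{t_i}T_i\to0,\qquad 0\to\OO_C\to Q\to\textstyle\bigoplus_iT_i\to0,$$
where $Q=\OO_C(*D)$, $T_i=\OO_C(*p_i)/\OO_C$, and $t_i$ is a formal parameter at $p_i$. There are no higher $\Ext$'s among $Q,T_1,\ldots,T_n$, so these objects carry no higher products. We observe that the same resolutions exist for an \emph{arbitrary} $A_\infty$-structure on $E_{1,n}$, and that a few long exact sequences give
$$\End(T_i)=R[[t_i]],\qquad \Hom(Q,T_i)=R((t_i)),\qquad \End(Q)\subset\textstyle\prod_iR((t_i)).$$
The inclusion makes $\End(Q)$ commutative, and so produces a curve. The resolutions then recover the $A_\infty$-structure from this curve.

The same subalgebras of Laurent series give Theorem A. We start from the Weierstrass equation and add marked points one at a time. A direct construction of the curve with one more point replaces the Gr\"obner basis computation of \cite{LP}.

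Several ingredients are borrowed. The closest earlier reconstruction is in \cite{P4}, where a filtered algebra is extracted from a pair of spherical objects by iterating a spherical twist. Recovering the $A_\infty$-structure there requires a computation of Hochschild cohomology and of a triple product. The object $Q\oplus\bigoplus T_i$ is an analog of the tilting module $\mathbb{Q}\oplus\mathbb{Q}/\Z$. Such modules and their triangular endomorphism rings are studied in \cite{AS}, \cite{CX} and \cite[Ex.\ 8.4]{PS}, and a version on elliptic curves appears in \cite{CCL}. Lemma \ref{tel-lem} is a case of the relation between torsion and complete modules \cite{DG}. The dictionary of Section \ref{alg-sec} is Krichever's (see \cite{Mum}, \cite{P3}). That the moduli space for $n+1$ points is the affine universal curve for $n$ points was noticed in \cite{LP}, and Lemma \ref{insert-lem} is an algebraic form of Knudsen's stabilization \cite{Kn}. The quadrics of Proposition \ref{small-prop} are, for $a_1=0$, those found by Stevens \cite{St} in characteristic zero.

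Beyond basic facts on curves and on dg and $A_\infty$-categories, we use Smyth's description of Gorenstein curves of genus $1$ and a theorem of Keller. Both are stated where they are needed. The further results of \cite{LP}, on singularities and Picard groups, are not treated here.

\section{Pointed curves of arithmetic genus $1$}

\subsection{Curves as algebras of Laurent series}\label{alg-sec}

Let $R$ be a commutative ring. A \emph{pointed curve} over $R$ is a flat, proper, finitely presented family $C$, whose geometric fibers are reduced connected curves of arithmetic genus $1$, with disjoint sections $p_1,\ldots,p_n$ in the smooth locus. It lies in $\UU^{sns}_{1,n}$ if $D=\sum p_i$ is ample and $h^0(\OO(p_i))=1$ on all geometric fibers, for all $i$. An object of $\Ut(R)$ is such a curve together with a generator $w$ of the invertible module $H^1(C,\OO)$, which is dual to $\lambda=H^0(C,\omega_C)$. An element $c\in\G_m$ acts by $w\mapsto cw$.

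Set
$$H=\prod_{i=1}^nR((t_i)),\qquad H_+=\prod_{i=1}^nR[[t_i]],\qquad t=(t_1,\ldots,t_n).$$
We view each $R((t_i))$ as a summand of $H$. If the $i$th component of $f\in H$ has no pole, we write $f(p_i)$ for its constant term. A \emph{change of parameters} is an automorphism of $H$ given by substitutions $t_i\mapsto t_i+O(t_i^2)$.

\begin{defi}
An $R$-subalgebra $W\subset H$ is \emph{admissible} if the natural maps fit into an exact sequence
\begin{equation}\label{adm-eq}
0\to R\to W\to H/H_+\xrightarrow{\rho}R\to0\qquad\text{with }\rho(t_i^{-1})=1\text{ for all }i.
\end{equation}
\end{defi}

Note that an algebra homomorphism $W\to H$ giving such a sequence is automatically injective. An admissible $W$ has a basis consisting of $1$ and elements with polar parts $t_i^{-m}-\rho(t_i^{-m})t_1^{-1}$, where $m\ge1$ and $(i,m)\ne(1,1)$. Hence admissibility and the filtration $F_m=W\cap t^{-m}H_+$ are preserved by base change. We have $F_0=R$ and
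\begin{equation}\label{gr-eq}
F_1/F_0=\Big\{\sum c_it_i^{-1}:\sum c_i=0\Big\},\qquad F_m/F_{m-1}=\bigoplus_iRt_i^{-m}\quad(m\ge2).
\end{equation}

\begin{prop}\label{krich-prop}
Sending $C$ to $W_C=\OO(C\setminus D)$ is an equivalence from $\Ut(R)$ to the groupoid of admissible subalgebras of $H$ and changes of parameters.
\end{prop}

\begin{proof}
Let $C$ be in $\Ut(R)$. By Riemann--Roch and base change, $H^0(C,\OO)=R$ and $H^1(C,\OO(p_i))=0$. So the connecting map $H^0(\OO(p_i)/\OO)\to Rw$ is a surjection of invertible modules, hence an isomorphism. We can therefore choose formal parameters $t_i$ at $p_i$ with $t_i^{-1}\mapsto w$, uniquely up to a change of parameters. As $C\setminus D$ is affine, the cohomology sequence of $\OO\to\OO(*D)\to\OO(*D)/\OO$ is \eqref{adm-eq}. Moreover $F_m=H^0(\OO(mD))$, so $C=\Proj\bigoplus F_m$ by ampleness.

Conversely, let $W$ be admissible. Put $\RR=\bigoplus_{m\ge0}F_m$ and $C=\Proj\RR$, and let $\tau\in\RR_1$ be the element $1\in F_1$. By \eqref{gr-eq}, the algebra $\RR/\tau=\gr W$ is free as an $R$-module and finitely presented as an algebra. The same follows for $\RR$, so $C$ is flat, projective and finitely presented. The complement of $D=\{\tau=0\}$ is $\Spec W$.

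Choose $f\in F_2$ and $g\in F_3$ with leading terms $t^{-2}$ and $t^{-3}$. The chart $fg\ne0$ contains $D$, and its coordinate ring $B$ is a subring of $H_+$. In this chart $D$ is cut out by $\theta=f/g\in tH_+^\times$, and $B/\theta=R^n=H_+/\theta$ by \eqref{gr-eq}. Since $\theta$ is a nonzerodivisor in both rings, $B/\theta^k=H_+/t^k$ for all $k$. Thus $D$ is an ample Cartier divisor made of $n$ disjoint sections, along which $C$ is smooth with completion $H_+$.

Over an algebraically closed field $\RR$ is reduced and $\dim F_m=mn$ for $m\ge1$, so $C$ is a reduced curve with $\chi(\OO)=0$. By \eqref{adm-eq}, $h^0(\OO)=h^0(\OO(p_i))=1$. Over $R$, the map $\rho$ trivializes $H^1(C,\OO)=H/(W+H_+)$. So $C$ lies in $\Ut(R)$. The two constructions are inverse to each other, on objects and on isomorphisms.
\end{proof}

\subsection{Equations}

Let $W$ be admissible, and let $W_1\subset W$ be the subalgebra of elements with poles only at $p_1$. It embeds in $R((t_1))$ and has no element with a simple pole. It contains elements $x=t_1^{-2}+\ldots$ and $y=t_1^{-3}+\ldots$, which are unique up to
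\begin{equation}\label{change-eq}
(x,y)\mapsto(x+\alpha,\ y+\beta x+\gamma),\qquad\alpha,\beta,\gamma\in R.
\end{equation}
The monomials $x^m,x^my$ form a basis of $W_1$, so there is a unique relation
\begin{equation}\label{rel1}
\Phi(x,y):=y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6=0.
\end{equation}
For $i\ge2$ put $u_i=x(p_i)$ and $v_i=y(p_i)$. Choose $s_i\in W$ with polar part $t_1^{-1}-t_i^{-1}$. Then $(x-u_i)s_i\in W_1$, and we fix the free constant in $s_i$ by requiring that $(x-u_i)s_i-y\in R$. Put $s_{ij}=s_i(p_j)$ for distinct $i,j\ge2$.

Give $x,y,s_i$ the weights $2,3,1$. By \eqref{gr-eq}, the monomials
\begin{equation}\label{basis-eq}
x^m,\quad x^my,\quad s_i^{m+1}\qquad(m\ge0)
\end{equation}
form a basis of $W$, and those of weight $\le k$ form a basis of $F_k$. Finally, set
$$L_i=y+v_i+a_1u_i+a_3,\qquad M_i=x^2+u_ix+u_i^2+a_2(x+u_i)+a_4-a_1y,$$
so that we have an identity of polynomials
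\begin{equation}\label{fact-eq}
\Phi(x,y)-\Phi(u_i,v_i)=(y-v_i)L_i-(x-u_i)M_i.
\end{equation}

\begin{lem}\label{pres-lem}
One has $s_{ij}+s_{ji}=-a_1$. The algebra $W$ is generated by $x,y,s_2,\ldots,s_n$, with defining relations \eqref{rel1} and
\begin{gather}
(x-u_i)s_i=L_i,\qquad(y-v_i)s_i=M_i,\label{rel2}\\
s_is_j-s_{ij}s_j-s_{ji}s_i=x+a_2+u_i+u_j\qquad(i<j).\label{rel3}
\end{gather}
\end{lem}

\begin{proof}
Write $(x-u_i)s_i=L_i+c$ with $c\in R$, and $(y-v_i)s_i=M_i+g$ with $g\in W_1$. The left side of \eqref{fact-eq} vanishes in $W$, so $c(y-v_i)=(x-u_i)g$. Since $1,y$ is a basis of $W_1/(x-u_i)$, we get $c=0$ and then $g=0$. This proves \eqref{rel2}.

Next, expand at $p_1$ and put $\sigma=y/x=t_1^{-1}+\ldots$. From \eqref{rel1} and \eqref{rel2},
$$\sigma^2=x+a_2-a_1\sigma+O(t_1),\qquad s_i=\sigma+u_it_1+O(t_1^2).$$
So the difference of the two sides of \eqref{rel3} is $-(a_1+s_{ij}+s_{ji})\sigma+O(t_1)$. This difference is regular at $p_i$ and $p_j$, so it lies in $W_1$. Having at most a simple pole, it is constant. Hence $a_1+s_{ij}+s_{ji}=0$, and the constant is zero.

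The relations reduce any monomial to a combination of the monomials \eqref{basis-eq}, by induction first on the degree in the $s_i$ and then on the weight. So they are defining relations.
\end{proof}

\begin{defi}
Consider the affine space over $\Z$ with coordinates $a_1,a_2,a_3,a_4,a_6$, $(u_i,v_i)_{2\le i\le n}$ and $(s_{ij})_{2\le i<j\le n}$, and put $s_{ji}=-a_1-s_{ij}$. Let $V_n$ be its closed subscheme defined as follows: for each $k=2,\ldots,n$, impose \eqref{rel1}, \eqref{rel2} and \eqref{rel3}, for all indices $i,j<k$, with
$$x=u_k,\qquad y=v_k,\qquad s_i=s_{ik}.$$
\end{defi}

Thus $V_{n+1}$ is the affine scheme over $V_n$ defined by \eqref{rel1}, \eqref{rel2} and \eqref{rel3}. Evaluating the relations at the marked points, we see that every triple $(W,x,y)$ gives a point of $V_n(R)$. The next lemma will show that all points arise in this way.

\begin{lem}\label{insert-lem}
Let $W\subset H$ be admissible and let $q:W\to R$ be an $R$-algebra homomorphism. Then $q$ lifts to a homomorphism $e:W\to R[[t_{n+1}]]$ whose graph lies in an admissible subalgebra $W'\subset H\times R((t_{n+1}))$.
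\end{lem}

\begin{proof}
View $\rho$ as a linear form on $H$. Since $\rho(t_i^{-1})=1$, every linear form on $H/H_+$ equals $\rho(f\,\cdot)$ for a unique $f\in H_+$: one solves for the coefficients of $f$ one at a time. We also have
\begin{equation}\label{dec-eq}
H=W\oplus Rt_1^{-1}\oplus\{f\in H_+:f(p_1)=0\}.
\end{equation}

We claim that $\rho(fW)=0$ implies $f\in W$. Indeed, $\rho(f)=0$, so after subtracting an element of $W$ we may assume that $f\in H_+$ and $f(p_1)=0$. Then $\rho(f\,\cdot)$ kills all three summands in \eqref{dec-eq}, and so $f=0$.

Extend $q$ by zero on the last two summands of \eqref{dec-eq}. The extension agrees with $\rho(t_1^{-1}\,\cdot)$ on $H_+$, so it equals $\rho(\xi\,\cdot)$ for some $\xi\in t_1^{-1}+H_+$. For $g\in W$ put $\partial g=\xi\,(g-q(g))$. For any $h\in W$ we have $\rho(h\,\partial g)=q(h(g-q(g)))=0$, so $\partial g\in W$ by the claim. Define $e$ recursively by
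$$e(g)=q(g)-t_{n+1}\,e(\partial g).$$
The identity $\partial(gh)=g\,\partial h+q(h)\partial g$ shows, by induction on $k$, that $e$ is multiplicative modulo $t_{n+1}^k$.

Now put $\wt g=(g,e(g))$ and $X=(\xi,-t_{n+1}^{-1})$. Then $\wt gX=q(g)X+\wt{\partial g}$. Hence
$$W'=\wt W\oplus\bigoplus_{m\ge1}RX^m$$
is a subalgebra. The element $X^m$ has leading term $\pm t_{n+1}^{-m}$ at the new point, so the map from $W'$ to polar parts has the same kernel and cokernel as for $W$. In the cokernel $t_{n+1}^{-1}$ equals $t_1^{-1}$, because $X\in W'$. So $W'$ is admissible.
\end{proof}

Define a closed subscheme $U_n\subset V_n$ by
\begin{align*}
u_2=v_2=s_{23}&=0&&\text{for $n\ge3$, over }\Z,\\
u_2=v_2=a_1&=0&&\text{for $n=2$, over }\Z[1/2],\\
a_1=a_2=a_3&=0&&\text{for $n=1$, over }\Z[1/6].
\end{align*}

\begin{thm}\label{affine-thm}
Over these base rings $\Ut\simeq U_n$, and the affine universal curve $C\setminus D$ is given by \eqref{rel1}, \eqref{rel2} and \eqref{rel3}. The group $\G_m$ acts on $a_k,u_i,v_i,s_{ij}$ with weights $k,2,3,1$.
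\end{thm}

\begin{proof}
We first show that $V_n$ classifies curves in $\Ut$ together with a choice of $x,y$. Suppose that two triples $(W,x,y)$ give the same point. By Lemma \ref{pres-lem}, there is a unique isomorphism of algebras matching their generators. It preserves the basis \eqref{basis-eq}, hence the filtration and the leading terms. So it extends to a unique isomorphism in $\Ut(R)$.

We prove by induction on $n$ that every point of $V_n(R)$ occurs. For $n=1$ take the Weierstrass cubic. A point of $V_{n+1}(R)$ consists of a point of $V_n(R)$, which gives a triple $(W,x,y)$, and a solution of the defining relations of $W$, which gives a homomorphism $q:W\to R$. Take $(W',\wt x,\wt y)$ from Lemma \ref{insert-lem}. It has the same old coordinates, and its new coordinates are $q(x),q(y),q(s_i)$, as required.

The substitution \eqref{change-eq} changes $(u_2,v_2,s_{23},a_1)$ to
$$(u_2+\alpha,\ v_2+\beta u_2+\gamma,\ s_{23}+\beta,\ a_1-2\beta).$$
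So for $n\ge2$ exactly one choice of $x,y$ gives a point of $U_n$. For $n=1$ the same holds by completing the square and the cube. Finally, replacing $w$ by $cw$ multiplies $x,y,s_i$ by $c^2,c^3,c$, which gives the weights.
\end{proof}

The equations can be shortened. For $2\le i<j<k\le n$ put
$$\varphi_{ijk}=s_{ik}s_{jk}-s_{ij}s_{jk}-s_{ji}s_{ik}.$$
Using $s_{ji}=-a_1-s_{ij}$, one checks that this expression is symmetric in $i,j,k$.

\begin{prop}\label{small-prop}
For $n=1,\ldots,5$ the scheme $U_n$ is an affine space, with weights $(4,6)$, $(2,3,4)$, $(1,2,2,3)$, $(1,1,1,2,2)$ and $(1,1,1,1,1,1)$ respectively. For $n\ge4$ it is defined in the coordinates $a_1,a_2,u_i,s_{ij}$ by
\begin{equation}\label{quad-eq}
u_2=s_{23}=0,\qquad\varphi_{ijk}=a_2+u_i+u_j+u_k\quad(2\le i<j<k\le n).
\end{equation}
For $n\ge5$ it is an intersection of quadrics in $\A^{(n-1)(n-2)/2}$, with coordinates $a_1$ and $s_{ij}$, $(i,j)\ne(2,3)$. It is integral of relative dimension $n+1$, and stays integral over every field.
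\end{prop}

\begin{proof}
The free coordinates are $a_4,a_6$ for $n=1$, and $a_2,a_3,a_4$ for $n=2$. For $n=3$ the equations eliminate $a_6,a_3,a_4$, and $\Phi(u_3,v_3)=0$ then follows from \eqref{fact-eq}. This leaves $a_1,a_2,u_3,v_3$.

For $n\ge3$ the ring $\OO(U_{n+1})$ is the universal algebra $W$ over $\OO(U_n)$, so it is free on the basis \eqref{basis-eq}. In particular, $\OO(U_4)$ is free over $\Z$ with Hilbert series $(1-z)^{-3}(1-z^2)^{-2}$. The first equation in \eqref{rel2}, for $i=2,3$, eliminates $v_4$ and $v_3$, and \eqref{rel3} eliminates $a_2$. So $a_1,s_{24},s_{34},u_3,u_4$ generate $\OO(U_4)$, and by comparing ranks they generate it freely. This proves \eqref{quad-eq} for $n=4$.

For $n\ge4$ the relations \eqref{rel3} alone present $W$ on the generators $x,s_i$. Indeed, their leading forms $s_is_j=x$ imply $xs_i=xs_j$ (use a third index) and $xs_i^2=x^2$. So they reduce every monomial to the monomials $x^m,x^ms_2,s_i^m$, which form a basis of $W$. This gives \eqref{quad-eq} by induction.

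For $n\ge5$ we eliminate $u_k=\varphi_{ijk}-\varphi_{2ij}$, where $i,j,k\ge3$ are distinct, and then $a_2$. Only quadrics remain, and for $n=5$ none remain.

Finally, work over $\Z$ or over a field and suppose that $U_n$ is integral, where $n\ge3$. Since smooth curves exist, the generic fiber of the universal curve is smooth, hence integral. As $\OO(U_{n+1})$ is free over $\OO(U_n)$, it is a domain too, and the relative dimension goes up by one.
\end{proof}

\subsection{Comparison with Smyth's stack}\label{smyth-sec}

Let $k$ be an algebraically closed field. An \emph{elliptic $l$-fold point} is a curve singularity with complete local ring
$$\Big\{(f_j)\in\prod_{j=1}^lk[[x_j]]:\ f_1(0)=\ldots=f_l(0),\ \sum f_j'(0)=0\Big\}.$$
The curve $C_{1,n}$ consists of $n$ rational components through an elliptic $n$-fold point, with one marked point on each. Its algebra is the graded subalgebra of $H$ with components \eqref{gr-eq}. Taking $x=t_1^{-2}$, $y=t_1^{-3}$ and $s_i=t_1^{-1}-t_i^{-1}$, we see that it is the origin of $U_n$. We write $\{C_{1,n}\}$ for the zero section of $U_n$.

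\begin{defi}[\cite{LP}]\label{Minf-def}
$\Mb^\infty_{1,n}$ is the stack of pointed curves whose geometric fibers satisfy the following conditions:
\begin{enumerate}
\item every singularity is a node or an elliptic $l$-fold point with $l<n$;
\item no node is disconnecting;
\item there is a marked point on each irreducible component.
\end{enumerate}
\end{defi}

We use the following facts from \cite[Prop.\ 2.5, Lem.\ 3.3]{Sm}. Elliptic $l$-fold points are Gorenstein. A reduced connected projective Gorenstein curve of arithmetic genus $1$ with no disconnecting nodes has trivial dualizing sheaf. Such a curve is smooth, or irreducible nodal, or a wheel of projective lines, or has an elliptic $l$-fold point whose normalization turns the curve into $l$ disjoint projective lines.

\begin{thm}\label{smyth-thm}
Over the base rings of Theorem \ref{affine-thm},
$$(\Ut\setminus\{C_{1,n}\})/\G_m\simeq\Mb^\infty_{1,n},$$
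as substacks of the stack of all pointed curves.
\end{thm}

\begin{proof}
Both sides are defined by conditions on geometric fibers, so we work over $k$. Condition (3) says that $D$ is ample, and we assume it.

We claim that $h^0(\OO(p_i))=1$ for all $i$ if and only if $\omega_C\simeq\OO_C$. By Riemann--Roch and duality, the first condition says that a generator of $H^0(\omega_C)$ vanishes at no $p_i$. This certainly holds if $\omega_C$ is trivial. Conversely, such a generator is nonzero on every component, so it gives an injection $\OO_C\to\omega_C$. This is an isomorphism because $\chi(\OO_C)=\chi(\omega_C)$.

If $\omega_C$ is trivial, then $C$ is Gorenstein. It has no disconnecting node, since $\omega_C$ would have odd degree on either side of such a node. Hence $\UU^{sns}_{1,n}(k)$ consists exactly of the curves in Smyth's list, marked so that (3) holds. For these $l\le n$, and $l=n$ only for $C_{1,n}$. The remaining ones are exactly the curves satisfying (1)--(3).
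\end{proof}

Together with Proposition \ref{small-prop}, this gives the following description.

\begin{cor}
For $n=1,\ldots,5$ the stack $\Mb^\infty_{1,n}$ is $\PP(4,6)$, $\PP(2,3,4)$, $\PP(1,2,2,3)$, $\PP(1,1,1,2,2)$ and $\PP^5$ respectively. For $n\ge6$ it is an intersection of quadrics in $\PP^{n(n-3)/2}_\Z$, with $\OO(1)=\lambda$, and it is integral of dimension $n$ over every field. \qed
\end{cor}

\begin{rem}
We recall from \cite{LP} why $\Mb^\infty_{1,n}=\Mb_{1,n}(n-1)$ over $\Z[1/6]$ for $n\ge2$. A curve is $(n-1)$-stable if it satisfies (1), has no nonzero vector field vanishing on $D$, and has at least $n$ markings and attaching points on every connected subcurve of genus $1$. By \cite[Lem.\ 3.1]{Sm}, a curve satisfying (1) is a minimal genus $1$ subcurve with rational trees attached at disconnecting nodes. Without vector fields, each tree has at least two markings. So the count on the minimal subcurve holds exactly when there are no trees, which is (2). Given (1) and (2), the absence of vector fields is equivalent to (3), by \cite[Cor.\ 2.4]{Sm}.
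\end{rem}

\section{$A_\infty$-structures}

In this section $n\ge1$ and the ring $R$ are arbitrary. Only Proposition \ref{krich-prop} is needed from the previous section to prove the bijection in Theorem B.

\subsection{Marked categories}

We regard $E=E_{1,n}\otimes R$ as a graded category with objects $P,S_1,\ldots,S_n$. Its morphisms have an $R$-basis consisting of the identities and
$$A_i:P\to S_i,\qquad B_i:S_i\to P,\qquad z_i=A_iB_i,\qquad w=B_1A_1=\ldots=B_nA_n.$$
Here $A_i$ has degree $0$, while $B_i,z_i,w$ have degree $1$. All $A_\infty$-structures and functors are $R$-linear and strictly unital. The set $\MM_\infty(R)$ consists of the structures $\mu$ on $E$ with $\mu^1=0$ and the given product, modulo $A_\infty$-isomorphisms with linear term the identity.

A \emph{marked dg category} is a dg category $\Gamma$ over $R$ with objects $P,S_i$ and an isomorphism $H^*\Gamma\simeq E$. Two are \emph{equivalent} if they are joined by a chain of dg functors respecting the markings. A \emph{minimal model} of $\Gamma$ is a structure $\mu$ with an $A_\infty$-functor $f:(E,\mu)\to\Gamma$ inducing the marking. The following is standard (see \cite{Kad}, \cite{LH}, \cite{Pet}). We recall the argument to show that nothing is required of $R$.

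\begin{lem}\label{kad-lem}
Taking minimal models is a bijection from equivalence classes of marked dg categories to $\MM_\infty(R)$.
\end{lem}

\begin{proof}
The components $\mu^k$ and $f^k$ are determined by their values on strings of non-identity basis elements, and these strings span free modules. So Kadeishvili's induction applies: $\mu^k$ is the class of the cocycle built from the lower components, and $f^k$ is a primitive of the difference.

Suppose that two models satisfy $\mu^j=\mu'^j$ for $j\le k$ and $f^j=f'^j$ for $j<k$. Then $f^k-f'^k$ takes values in cocycles, so it equals $f^1g+dh$, with $g=0$ if $k=1$. Modifying the second model by a gauge transformation and a homotopy, with components $g$ and $h$ in arity $k$, we arrange that $f^k=f'^k$. The next functor equation then gives $\mu^{k+1}=\mu'^{k+1}$. The gauge transformations converge, so the class of $\mu$ is well defined.

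For the inverse, let $U(\mu)$ be the universal dg category receiving an $A_\infty$-functor from $(E,\mu)$. As a graded category it is free on the above strings. Filter it by the total number of letters. In the associated graded complex the differential only cuts strings, and the part with two or more letters is acyclic. So $\mu$ is a minimal model of $U(\mu)$. By the universal property, gauge equivalent structures have isomorphic $U(\mu)$, and a minimal model of $\Gamma$ gives a marked functor $U(\mu)\to\Gamma$.
\end{proof}

A \emph{marked triangulated category} is an $R$-linear triangulated category $\TT$ with coproducts and a dg enhancement, together with compact objects $P,S_i$ whose graded morphisms are identified with $E$. These objects span a marked dg category $\Gamma(\TT)$. We need two examples.

The first is the derived category $D(\Gamma)$ of right dg modules over a marked $\Gamma$, with the representable modules as $P,S_i$. Equivalent $\Gamma$ have equivalent $D(\Gamma)$, compatibly with the markings.

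The second is $D_{qc}(C)$ for $C$ in $\Ut(R)$, with $P=\OO_C$ and $S_i=\OO_{p_i}$. Let $A_i$ be the restriction map. Let $B_i$ be the class of the extension $\OO\to\OO(p_i)\to\OO_{p_i}$, where $\OO(p_i)/\OO$ is trivialized by $t_i^{-1}$. The resolution $\OO(-p_i)\to\OO$ of $\OO_{p_i}$ shows that $B_i$ and $A_iB_i$ are bases of $\Ext^*(S_i,P)$ and $\Ext^1(S_i,S_i)$. Also $B_iA_i=w$ by the choice of $t_i$. So we get a marking. Write $\Gamma_C=\Gamma(D_{qc}(C))$. The map in Theorem B sends $C$ to the minimal model of $\Gamma_C$.

We will use Keller's theorem \cite[Sec.\ 4.2, 4.3]{Kel} in the following form. Since $P$ and $S_i$ are compact, there is a fully faithful exact functor $D(\Gamma_C)\to D_{qc}(C)$ which preserves coproducts and the marking.

\subsection{Frames}

Let $\TT$ be a marked triangulated category. Call $t\in\End(T)$ \emph{locally nilpotent} if the homotopy colimit of $T\xrightarrow{t}T\xrightarrow{t}\ldots$ is zero, that is, if $1-t\cdot\mathrm{shift}$ is an automorphism of $\bigoplus_{m\ge0}T$. Then every element of $\Hom^*(X,T)$, for compact $X$, is killed by a power of $t$.

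\begin{lem}\label{tel-lem}
Let $S\xrightarrow{\iota}T\xrightarrow{t}T\to S[1]$ be an exact triangle with $t$ locally nilpotent. If $\Hom^*(S,Y)$ is concentrated in degree $d$, then so is $N=\Hom^*(T,Y)$. Moreover, $t$ is injective on $N$, the module $N$ is $t$-adically complete, and $\iota$ induces $N/Nt\simeq\Hom^d(S,Y)$. In particular, $\Hom^*(S,Y)=0$ implies $N=0$.
\end{lem}

\begin{proof}
Local nilpotence says that $\varprojlim$ and $\varprojlim^1$ vanish for the tower $N\xleftarrow{t}N\xleftarrow{t}\ldots$. For $k\ne d$ the long exact sequence shows that $t$ is surjective on $N^k$, so $\varprojlim=0$ forces $N^k=0$. What is left of the sequence is $0\to N\xrightarrow{t}N\to\Hom^d(S,Y)\to0$. The tower is therefore isomorphic to $(Nt^m)$, and the vanishing of its $\varprojlim$ and $\varprojlim^1$ means that $N=\varprojlim N/Nt^m$.
\end{proof}

\begin{defi}
A \emph{frame} in $\TT$ consists of exact triangles
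$$S_i\xrightarrow{\iota_i}T_i\xrightarrow{t_i}T_i\to S_i[1],\qquad P\xrightarrow{\eta}Q\xrightarrow{\pi}T\xrightarrow{\delta}P[1],\qquad T=\bigoplus_{i=1}^nT_i,$$
such that, for every $i$, the map $t_i$ is locally nilpotent, $\delta\iota_i=B_i$ and $\Hom^*(S_i,Q)=0$. We denote the components of $\pi$ by $\pi_i$.
\end{defi}

For a curve, the resolutions in the Introduction form a frame in $D_{qc}(C)$, with $\iota_i(1)=t_i^{-1}$. Here $\Hom^*(S_i,Q)=0$ because $Q$ is the derived direct image of $\OO_{C\setminus D}$. We call this the \emph{geometric frame}.

\begin{lem}\label{exist-lem}
For every marked dg category $\Gamma$ there is a frame in $D(\Gamma)$.
\end{lem}

\begin{proof}
Fix $i$. There is a series $\zeta=\sum_{k\ge1}\zeta_kt_i^k$, with $\zeta_k\in\hom^1_\Gamma(S_i,S_i)$, such that $\zeta_1$ represents $z_i$ and $d\zeta+\zeta^2=0$. Indeed, the obstruction to choosing $\zeta_k$ is the class of $\sum_{a+b=k}\zeta_a\zeta_b$ in $\Hom^2(S_i,S_i)=0$. Define a dg module
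$$T_i=S_i\otimes_R\big(R((t_i))/R[[t_i]]\big)\quad\text{with differential }d+\zeta.$$
Multiplication by $t_i$ is surjective and locally nilpotent, with kernel $S_it_i^{-1}\simeq S_i$. This gives the first triangle.

To compute $\Hom^*(S_j,T_i)=H^*(T_i(S_j))$, filter by the order of the pole. The first page of the spectral sequence vanishes for $j\ne i$. For $j=i$ it has basis $t_i^{-m},z_it_i^{-m}$ ($m\ge1$), with differential $t_i^{-m}\mapsto z_it_i^{1-m}$. Only $t_i^{-1}$ survives. Hence $\Hom^*(S_i,T)=R\iota_i$.

By Lemma \ref{tel-lem} with $Y=P[1]$, each $B_i$ extends to $T_i$. This gives $\delta:T\to P[1]$, and we complete it to the second triangle. Since $\delta$ induces an isomorphism $\Hom^*(S_i,T)\to\Hom^*(S_i,P[1])$, we have $\Hom^*(S_i,Q)=0$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{main-prop}
For any frame the following hold.

\noindent(i) All morphisms among $Q,T_1,\ldots,T_n$ have degree $0$, and
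$$\Hom(T,Q)=0,\qquad\End(T)=\prod_iR[[t_i]]=H_+,\qquad\Hom(Q,T)=H\pi\simeq H.$$

\noindent(ii) After multiplying each $t_i$ by a unit of $R$, we have
\begin{equation}\label{norm-eq}
\iota_iA_i=t_i^{-1}\pi_i\eta.
\end{equation}

\noindent(iii) Assume \eqref{norm-eq}. For $a\in\End(Q)$ define $\hat a\in H$ by $\pi a=\hat a\pi$. Then $a\mapsto\hat a$ is an isomorphism of $\End(Q)$ onto an admissible subalgebra $W\subset H$.
\end{prop}

\begin{proof}
{\it Morphisms from $T$.} Since $\Hom^*(S_i,Q)=0$, the map $\delta$ identifies $\Hom^*(S_i,T)$ with $RB_i$. So $\Hom^*(S_i,T)=R\iota_i$. Lemma \ref{tel-lem} now gives $\Hom^*(T_i,Q)=0$ and $\Hom^*(T_i,T_j)=0$ for $j\ne i$. It also shows that $\Hom^*(T_i,T_i)$ lies in degree $0$, and that each of its elements is uniquely a convergent series $\sum c_kt_i^k$ with $c_k\in R$. By continuity $t_i$ is central, so $\End(T_i)=R[[t_i]]$.

{\it Morphisms from $Q$ to $T$.} By the first triangle, $\Hom^*(T,S_i)$ is the cokernel of $t_i$ on $R[[t_i]]$, placed in degree $1$. So it is free of rank one. It is generated by $A_i\delta$, because $A_i\delta\iota_i=z_i$ is a basis of $\Hom^1(S_i,S_i)$. Thus $\delta$ induces an isomorphism $\Hom^*(P[1],S_i)\to\Hom^*(T,S_i)$, and $\Hom^*(Q,S_i)=0$. It follows that $t_i$ acts bijectively on $\Hom^*(Q,T_i)$.

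Now invert $t_i$ in the long exact sequence
$$\ldots\to\Hom^k(T,T_i)\to\Hom^k(Q,T_i)\to\Hom^k(P,T_i)\to\ldots$$
This kills the third term, since $P$ is compact, and does not change the second. Hence $\Hom^*(Q,T_i)=R((t_i))\pi_i$ is free of rank one over $R((t_i))$, in degree $0$. The original sequence then gives $\Hom^*(P,T)=H/H_+$, also in degree $0$.

By the first triangle, $\iota_iA_i$ is a basis of the kernel of $t_i$ on $\Hom(P,T_i)$. So is $t_i^{-1}\pi_i\eta$. This proves (ii), and we assume \eqref{norm-eq} from now on.

{\it Endomorphisms of $Q$.} Since $\Hom^*(T,Q)=0$, the map $\eta$ identifies $\Hom^*(Q,Q)$ with $\Hom^*(P,Q)$. Applying $\Hom^*(P,-)$ to the second triangle, we find that this module lies in degrees $0$ and $1$, with an exact sequence
$$0\to R\to\End(Q)\to H/H_+\xrightarrow{\delta}Rw\to\Hom^1(Q,Q)\to0.$$
The map to $H/H_+$ is $a\mapsto\hat a$, and $\delta$ sends $t_i^{-1}$ to $\delta\iota_iA_i=B_iA_i=w$. So $\Hom^1(Q,Q)=0$, and the sequence is \eqref{adm-eq}. Finally, $a\mapsto\hat a$ is a ring homomorphism: composition with $b\in\End(Q)$ is $H_+$-linear, hence $H$-linear, so $\pi ab=\hat a\pi b=\hat a\hat b\pi$.
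\end{proof}

We call a frame satisfying \eqref{norm-eq} \emph{normalized}, and we call $W$ its \emph{algebra}. The geometric frame is normalized, since both sides of \eqref{norm-eq} send $1$ to $t_i^{-1}$. Its algebra is $W_C$: we have $\End(Q)=\Hom(\OO_C,Q)=\OO(C\setminus D)$, and $\hat a$ is the Laurent expansion of $a$.

\begin{lem}\label{uniq-lem}
The algebras of two normalized frames in $\TT$ differ by a change of parameters.
\end{lem}

\begin{proof}
Denote the second frame by primes. By Lemma \ref{tel-lem}, $\Hom^*(T,Q')=\Hom^*(T',Q)=0$. So $\eta$ and $\eta'$ factor uniquely through each other, and the identity of $P$ extends to an isomorphism of the second triangles. The resulting map $T\to T'$ takes $T_i$ to $T_i'$, again by Lemma \ref{tel-lem}. It takes $\iota_i$ to $\iota_i'$, since $\delta'$ is injective on $\Hom(S_i,T')$.

We may thus assume that the frames have the same $Q,T_i,\eta,\pi,\iota_i$. Both $t_i$ and $t_i'$ generate the ideal $\{f\in\End(T_i):f\iota_i=0\}$. By \eqref{norm-eq}, their inverses agree modulo $R[[t_i]]$. Hence $t_i'=t_i+O(t_i^2)$.
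\end{proof}

\subsection{Comparison of the two moduli problems}

For an admissible $W$, let $\BB_W$ be the ordinary $R$-linear category with objects $Q,T_1,\ldots,T_n$ and with morphisms as in Proposition \ref{main-prop}. Let $\Gamma_W$ be the dg category of the following complexes over $\BB_W$, placed in degrees $0$ and $1$:
\begin{equation}\label{cx-eq}
P=\big[Q\xrightarrow{\pi}\textstyle\bigoplus_iT_i\big],\qquad S_i=\big[T_i\xrightarrow{t_i}T_i\big].
\end{equation}

\begin{lem}\label{rec-lem}
If $\TT$ has a normalized frame with algebra $W$, then $\Gamma(\TT)$ is equivalent to $\Gamma_W$, with a marking that depends only on $W$.
\end{lem}

\begin{proof}
Let $\BB$ be the full dg subcategory on $Q,T_i$ in the enhancement of $\TT$. Its cohomology lies in degree $0$, so truncation gives quasi-isomorphisms
$$\BB\longleftarrow\tau_{\le0}\BB\longrightarrow H^0\BB=\BB_W.$$
Choose cocycles representing the $\pi_i$ and $t_i$. They lie in $\tau_{\le0}\BB$, so we can form the two-term twisted complexes \eqref{cx-eq} over each of the three categories. By the five lemma, we get three quasi-isomorphic dg categories. The one on the right is $\Gamma_W$.

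On the left, the twisted complexes are isomorphic in $\TT$ to $P$ and $S_i$, by isomorphisms that identify their standard triangles with those of the frame. Replacing objects by isomorphic ones does not change the equivalence class. Indeed, choose cocycles representing the isomorphisms. They span a subcategory of the dg category of arrows, which projects quasi-isomorphically to both sides.

It remains to follow the marking. We have $B_i=\delta\iota_i$, and $A_i$ is the unique solution of \eqref{norm-eq}. These formulas involve only $\pi_i$, $t_i^{-1}\pi_i$ and the standard triangles, so they are preserved by both functors. In $\Gamma_W$ they say that $A_i$ has components $t_i^{-1}\pi_i$ and the projection $T\to T_i$, and that $B_i$ is the inclusion $T_i\to T$, up to a sign fixed by the convention for cones.
\end{proof}

\begin{thm}\label{ainf-thm}
The map $C\mapsto\Gamma_C$ induces a bijection from the isomorphism classes in $\Ut(R)$ to $\MM_\infty(R)$. It is natural in $R$. It is $\G_m$-equivariant, where $c$ acts on $\MM_\infty$ by $\mu^k\mapsto c^{k-2}\mu^k$.
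\end{thm}

\begin{proof}
By Lemma \ref{kad-lem}, we may work with marked dg categories.

{\it Surjectivity.} Given $\Gamma$, choose a normalized frame in $D(\Gamma)$, using Lemma \ref{exist-lem} and Proposition \ref{main-prop}. Let $W$ be its algebra. By Proposition \ref{krich-prop}, $W=W_C$ for a curve $C$. The geometric frame of $C$ has the same algebra, so $\Gamma\simeq\Gamma_W\simeq\Gamma_C$ by Lemma \ref{rec-lem}.

{\it Injectivity.} Suppose that $\Gamma_C\simeq\Gamma_{C'}$. Choose a normalized frame in $D(\Gamma_C)\simeq D(\Gamma_{C'})$, with algebra $W$. By Keller's theorem, it gives normalized frames with algebra $W$ in both $D_{qc}(C)$ and $D_{qc}(C')$. By Lemma \ref{uniq-lem}, both $W_C$ and $W_{C'}$ differ from $W$ by a change of parameters. So $C\simeq C'$ by Proposition \ref{krich-prop}.

{\it Naturality.} We have $\Gamma_C\simeq\Gamma_W$ for $W=W_C$. A homomorphism $R\to R'$ induces a dg functor $\Gamma_W\to\Gamma_{W\otimes R'}$ preserving $A_i$ and $B_i$. So a minimal model of $\Gamma_W$ extends $R'$-linearly to a minimal model of $\Gamma_{W\otimes R'}$.

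{\it Equivariance.} Replacing $w$ by $cw$ fixes $A_i$ and multiplies $B_i$ by $c$. So it multiplies all basis elements of degree $1$ by $c$. Since $\mu^k$ lowers the degree by $k-2$, it is multiplied by $c^{k-2}$.
\end{proof}

\begin{cor}
Over the base rings of Theorem A, the functor $\MM_\infty$ is represented by $U_n$, and the trivial $A_\infty$-structure corresponds to $C_{1,n}$. The quotient by $\G_m$ of the open subscheme of non-formal structures is $\Mb^\infty_{1,n}$.
\end{cor}

\begin{proof}
Combine Theorems \ref{ainf-thm}, \ref{affine-thm} and \ref{smyth-thm}. The trivial structure is fixed by $\G_m$, and the fixed locus in $U_n$ is the zero section because all weights are positive.
\end{proof}

\end{document}
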